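\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\\[2mm]}

\newcommand{\bx}{{\mathbf x}}
\newcommand{\xb}{\bar{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
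\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\tr}{{\mathrm{tr}}}

\begin{document}

\title{The Sharp Threshold for Uniform Sparse Recovery\\ with Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many Gaussian measurements orthogonal matching pursuit (OMP) needs in order to recover all $\kb$-sparse signals in $\Real^d$. When $\kb\to\infty$ and $\kb/d\to0$, the answer is $(2\alpha_1+o(1))\,\kb\ln(d/\kb)$, where $\alpha_1>1$ solves $\alpha\ln\alpha-2\alpha+2\sqrt\alpha=1$, so that $2\alpha_1\approx6.672$. Above this threshold, $O(\kb)$ iterations recover every sparse signal, stably under arbitrary noise. Below it, some zero-one signal is missed however long the algorithm runs. The corresponding constant for $L_1$ minimization is $2e\approx5.437$, so OMP is strictly weaker in the worst case. We show that the order is reversed on signals with moderately unequal magnitudes, and we find the exact exponent of the failure probability on a fixed support. The analysis replaces the restricted isometry property by a log-determinant condition.
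\end{abstract}

\section{Introduction}

Let $\xb\in\Real^d$ have at most $\kb$ nonzero entries, let $A$ be an $n\times d$ matrix, and suppose that we are given
\[
\by=A\xb+\text{noise}.
\]
Orthogonal matching pursuit (OMP) estimates $\xb$ by greedily reducing
\[
Q(\bx)=\|A\bx-\by\|_2^2 ,
\]
admitting one new coordinate at a time. Recovery is called \emph{uniform} if a single matrix works for all $\kb$-sparse signals, including signals chosen with knowledge of $A$.

Zhang \cite{Zhang11} proved that OMP achieves uniform recovery under the restricted isometry property (RIP) of \cite{CT05}, if it is allowed a constant multiple of $\kb$ iterations. Hence $O(\kb\ln(d/\kb))$ Gaussian measurements suffice, as they do for $L_1$ minimization. This leaves open which of the two methods needs fewer measurements, and on which signals. For $L_1$ minimization, Donoho and Tanner \cite{DT09} obtained the threshold $2e\,\kb\ln(d/\kb)$ from the geometry of random polytopes. OMP has no such geometric description. Its success depends on a whole trajectory, and in the worst case the trajectory includes many wrong selections.

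This paper locates the threshold of OMP at
\[
n=(6.671\ldots+o(1))\,\kb\ln(d/\kb),
\]
by proving matching upper and lower bounds.

\section{Main Result}

We write $\ba_j$ for the columns of $A$, $A_F$ for the submatrix with columns in $F$, and $P_F^\perp$ for the projection onto the orthogonal complement of its range. The vector $\bx_F$ keeps the entries of $\bx$ in $F$. For matrices, $\|\cdot\|$ is the operator norm. Figure~\ref{fig:omp} states the algorithm. Ties go to the smallest index. Once the gradient vanishes, which happens after at most $n$ iterations, nothing more is selected and the iterate stays fixed.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.7\linewidth}
Start from $F^{(0)}=\emptyset$ and $\bx^{(0)}=0$. For $k=0,1,2,\ldots$\\
\hspace*{1.5em} choose $j$ maximizing $|\ba_j^\top(\by-A\bx^{(k)})|$;\\
\hspace*{1.5em} set $F^{(k+1)}=F^{(k)}\cup\{j\}$;\\
\hspace*{1.5em} let $\bx^{(k+1)}$ minimize $Q$ over vectors supported in $F^{(k+1)}$.
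\end{minipage}}
\caption{Orthogonal Matching Pursuit}
\label{fig:omp}
\end{figure}

In all probabilistic statements, $A$ has independent $N(0,1/n)$ entries and
\[
\kb\to\infty,\qquad L:=\ln(d/\kb)\to\infty ,
\]
with no relation required between the two rates. ``With high probability'' means with probability tending to one.

The RIP bounds the extreme eigenvalues of $A_U^\top A_U$ for small sets $U$. It permits a large distortion in many directions at once, whereas a submatrix of a Gaussian matrix can afford only a limited total distortion. We measure this total by Stein's loss \cite{JS61}, after discarding small fluctuations.

\begin{definition}[Trimmed Stein Loss]
Let $\phi(z)=z-1-\ln z$. For a positive semidefinite matrix $H$ with eigenvalues $\lambda_i$, put
\[
D(H)=\sum_i\phi(\lambda_i)=\tr(H-I)-\ln\det H\in[0,\infty].
\]
For $\xi>0$, put $D_\xi(A_U)=\min\{D(M^\top M):\|M-A_U\|\le\xi\}$.
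\end{definition}

The effect of the magnitudes of $\xb$ is captured by the following ratio, a version of which is used in \cite{WZY20}.

\begin{definition}[Effective Sparsity]
Let $\kappa(\bx)$ be the maximum of $\|\bx_F\|_1^2/\|\bx_F\|_2^2$ over all $F$ with $\bx_F\ne0$, and let $\kappa(0)=0$.
\end{definition}

We always have $\kappa(\bx)\le\|\bx\|_0$, with equality when the nonzero entries have equal magnitude.

\begin{proposition}\label{prop:tail}
Fix $\xi>0$. If $|U|=o(n)$, then, uniformly for $t$ in compact subsets of $(0,\infty)$,
\[
\Pr\big(D_\xi(A_U)>t\big)\le e^{-(1-o(1))tn/2}.
\]
\end{proposition}
\begin{proof}
By monotonicity it suffices to treat a fixed $t$. Suppose that $D_\xi(A_U)>t$. Singular values $\sigma$ of $A_U$ with $|\sigma-1|\le\xi$ may be replaced by $1$, so the sum of $\phi(\sigma^2)$ over the others exceeds $t$. Each term of this sum is bounded below in terms of $\xi$, so at most $p=p(t,\xi)$ terms already exceed $t$. Thus $D(V^\top A_U^\top A_UV)>t$ for some matrix $V$ with at most $p$ orthonormal columns.

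For a large constant $R$, we have $\|A_U\|\le R$ except with probability $e^{-tn}$. The function $\min(D,t)$ is uniformly continuous on positive semidefinite matrices of order at most $p$ and norm at most $R^2$. Given $\epsilon>0$, we may therefore take $V$ from a fixed net of size $e^{O(|U|)}=e^{o(n)}$, at the price of replacing $t$ by $t-\epsilon$. For fixed $V$, the matrix $V^\top A_U^\top A_UV$ is the empirical second moment of $n$ standard Gaussian vectors of bounded dimension. Its rate function in Cram\'er's theorem is $D/2$. Take a union bound and let $\epsilon\to0$.
\end{proof}

The thresholds are expressed through the function
\[
h(a)=\ln a-2+\frac{2}{\sqrt a}\qquad(a\ge1),
\]
which increases from $0$ to $\infty$. Our first theorem is deterministic.

\begin{theorem}\label{thm:det}
Let $0<\gamma\le1$, $\gamma<\alpha_0<\alpha$ and $\nu>1$, and suppose that
\begin{equation}\label{eq:param}
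0<\theta<\min\Big\{h(\alpha_0/\gamma),\ (\nu-1)\Big(\frac1{\alpha_0}-\frac1\alpha\Big)\Big\}.
\end{equation}
There are $\xi,C>0$, depending only on these five numbers, with the following property. Let $|\Fb|=\kb\ge1/\xi$ and $k_0=\lceil\nu\kb\rceil$, and assume that
\begin{equation}\label{eq:cond}
D_\xi(A_U)\le\theta+\frac{|U\setminus\Fb|}{\alpha\kb}
\qquad\text{for all }U\supset\Fb\text{ with }|U\setminus\Fb|\le k_0 .
\end{equation}
Then for all $\by\in\Real^n$ and all $\xb$ with $\supp(\xb)\subset\Fb$ and $\kappa(\xb)\le\gamma\kb$,
\begin{equation}\label{eq:stable}
Q(\bx^{(k_0)})\le C\,Q(\xb)\qquad\text{and}\qquad
\|\bx^{(k_0)}-\xb\|_2\le C\,\|A\xb-\by\|_2 .
\end{equation}
\end{theorem}
\begin{proof}
The first inequality is Lemma~\ref{lem:det} in the appendix. For small $\xi$, condition (\ref{eq:cond}) with $U=\Fb\cup F^{(k_0)}$ bounds the smallest singular value of $A_U$ from below by a constant. The second inequality then follows from $\|A(\bx^{(k_0)}-\xb)\|_2\le Q(\bx^{(k_0)})^{1/2}+Q(\xb)^{1/2}$.
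\end{proof}

For $0<\gamma\le1$, let $\alpha_\gamma>\gamma$ be the unique solution of
\[
\alpha\,h(\alpha/\gamma)=1 .
\]
In particular $\alpha_1=3.3359\ldots$. We can now state the main result. When $\gamma=1$, part (a) covers all $\kb$-sparse signals, and part (b) matches it.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$ and $0<\gamma\le1$.

(a) Let $n\ge(1+\epsilon)\,2\alpha_\gamma\,\kb\ln(d/\kb)$ and $k_0=\lceil(1+2/\epsilon)\kb\rceil$. With high probability, (\ref{eq:stable}) holds with $C=C(\epsilon,\gamma)$, simultaneously for all $\by$ and all $\xb$ with $\|\xb\|_0\le\kb$ and $\kappa(\xb)\le\gamma\kb$.

(b) Let $n\le(1-\epsilon)\,2\alpha_1\,\kb\ln(d/\kb)$. With high probability there is $\xb\in\{0,1\}^d$ with $\|\xb\|_0=\kb$ such that OMP, applied to $\by=A\xb$, never selects more than half of $\supp(\xb)$. In particular, $\|\bx^{(k)}-\xb\|_2^2\ge\|\xb\|_2^2/2$ for every $k$.
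\end{theorem}
\begin{proof}
For (a), take $\alpha_0=\alpha_\gamma$, $\alpha=(1+\epsilon)\alpha_0$ and $\nu=1+2/\epsilon$. The minimum in (\ref{eq:param}) is $\min(1/\alpha_0,2/\alpha)$, so we can choose $\theta>1/\alpha$. For every $s\ge1$,
\begin{equation}\label{eq:binom}
\binom ds\le e^{sL+s\ln(e\kb/s)}\le e^{sL+\kb}.
\end{equation}
By Proposition~\ref{prop:tail}, the probability that (\ref{eq:cond}) fails for some $\Fb$ is at most
\[
\sum_{m=0}^{k_0}e^{(\kb+m)L+\kb-(1-o(1))(\alpha\theta\kb+m)L}
=e^{-(\alpha\theta-1-o(1))\kb L}\to0 .
\]
Theorem~\ref{thm:det} now gives (a).

For (b), we may pass to a subsequence along which $n/(2\kb L)$ converges to some $\alpha\in[0,\alpha_1)$. If $\alpha<1$, use Lemma~\ref{lem:trap}(i). Otherwise $\alpha h(\alpha)<1$, and Lemma~\ref{lem:converse}(ii) applies.
\end{proof}

The equation defining $\alpha_1$ balances the number of supports against the probability that one support fails. The next theorem identifies that probability.

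\begin{theorem}\label{thm:exponent}
Fix $\Fb$ with $|\Fb|=\kb$, and suppose that $n/(2\kb L)\to\alpha<\infty$. Let $P_{\rm fail}$ be the probability that, for some $\xb$ supported in $\Fb$, no OMP iterate computed from $\by=A\xb$ equals $\xb$. If $\alpha<1$, then $P_{\rm fail}\to1$. If $\alpha\ge1$, then
\[
P_{\rm fail}=\exp\big[-(\alpha\ln\alpha-2\alpha+2\sqrt\alpha+o(1))\,\kb\ln(d/\kb)\big].
\]
\end{theorem}
\begin{proof}
The lower bounds are Lemma~\ref{lem:trap}(i) and Lemma~\ref{lem:converse}(i). The upper bound is trivial for $\alpha=1$. For $\alpha>1$, choose $1<\alpha_0<\alpha'<\alpha$, $0<\theta<h(\alpha_0)$ and a large $\nu$. Apply Theorem~\ref{thm:det} with $\gamma=1$ and with $\alpha'$ in place of $\alpha$. The union bound now runs only over $U\setminus\Fb$, and it gives $P_{\rm fail}\le e^{-(\alpha'\theta-o(1))\kb L}$. The product $\alpha'\theta$ can be taken arbitrarily close to $\alpha h(\alpha)$.
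\end{proof}

Finally we compare OMP with basis pursuit, which minimizes $\|\bx\|_1$ subject to $A\bx=\by$. We use the following result of \cite{DT09}. If $d/n\to\infty$, $\ln d=o(n)$ and $n\ge(1+\epsilon)2e\,\kb\ln(d/n)$, then with high probability basis pursuit recovers every $\kb$-sparse signal.

\begin{corollary}\label{cor:bp}
Suppose that $n/(2\kb L)\to\alpha$ and that there is no noise. The following hold with high probability.

(a) If $e<\alpha<\alpha_1$, then basis pursuit recovers all $\kb$-sparse signals and OMP does not.

(b) If $\alpha_\gamma<\alpha<e$, then OMP recovers all $\kb$-sparse signals with $\kappa(\xb)\le\gamma\kb$ and basis pursuit does not. This interval is nonempty for all $\gamma\le0.7$, and $\alpha_\gamma\to0$ as $\gamma\to0$.
\end{corollary}
\begin{proof}
Here $\ln(d/n)\sim L$ and $\ln d=o(n)$. Also $e\,h(e/0.7)>1$, and $\alpha h(\alpha/\gamma)\to\infty$ as $\gamma\to0$ for each $\alpha>0$. It remains to prove that basis pursuit fails in (b).

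Since $\alpha<e$, there is $0<\zeta<\min(1,1/\alpha)$ with $\alpha\phi(\zeta)<1$. Consider the $\kb\times\kb$ matrix $\Gamma=I-(1-\zeta)\one\one^\top/\kb$. By convexity, a principal submatrix of order $f\kb$ has loss $\phi(1-f+f\zeta)\le f\phi(\zeta)$. Lemma~\ref{lem:moment}(ii) therefore gives a set $\Fb$ with $\|A\one_{\Fb}\|_2^2=(\zeta+o(1))\kb$. By Lemma~\ref{lem:ball} and duality, $A\one_{\Fb}=A\bv$ for some $\bv$ with $\|\bv\|_1\le(\sqrt{\alpha\zeta}+o(1))\kb<\kb$. Thus $\bv-\one_{\Fb}$ lies in the kernel of $A$ and is a strict descent direction for the $1$-norm at $\one_{\Fb}$. The directional derivative depends only on signs, so the same is true at every vector with support $\Fb$ and positive entries. The vector with entries $2^{-1},\ldots,2^{-\kb}$ is one of these, and it has $\kappa\le4$.
\end{proof}

\section{Discussion}

Earlier uniform guarantees for OMP with the optimal order of measurements go through the RIP. Zhang's theorem \cite{Zhang11} was simplified and refined in \cite{CDD17,WS16}, among other papers. Conditions of this kind lose a large factor. For example, the usual union bound on sparse eigenvalues turns the condition $\rho_+(\kb)\le2\rho_-(31\kb)$ of \cite{Zhang11} into about $420\,\kb\ln(d/\kb)$ measurements. One-sided bounds for other greedy methods were derived from the RIP in \cite{BCTT11}. On the negative side, Rauhut \cite{Rauhut08} established obstructions to uniform recovery in exactly $\kb$ iterations. Such obstructions rest on a single wrong selection, which further iterations may repair. Theorem~\ref{thm:main}(b) allows any number of iterations. To our knowledge, no matching upper and lower bounds for uniform recovery by OMP have appeared before.

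For a fixed signal, Tropp and Gilbert \cite{TG07} showed that $O(\kb\ln d)$ measurements suffice. Fletcher and Rangan \cite{FR12} reduced this to $(2+o(1))\kb\ln(d-\kb)$, and \cite{WZY20} gave signal-dependent bounds. These results require every selection to be correct. Theorem~\ref{thm:exponent} shows that when wrong selections are tolerated, the threshold on a fixed support is $2\kb\ln(d/\kb)$, which is also the value for basis pursuit \cite{DT09}.

It is observed in \cite{Zhang11} that $L_1$ methods tend to do better on coefficients of comparable size, and OMP on decaying coefficients. Corollary~\ref{cor:bp} proves both statements for uniform recovery. Little decay is needed. Magnitudes distributed like a Gaussian sample have $\kappa(\xb)\approx0.65\,\kb$, which already falls under part (b).

The worst signals can be described informally as follows. Let $n=2\alpha\kb L$, let $\xb$ be a zero-one signal, and let the squared residual be $z\kb$. A correct column then has correlation about $z$ with the residual, while the best of the ordinary wrong columns has correlation about $\sqrt{z/\alpha}$. So OMP stops finding correct columns once $z<1/\alpha$. A support on which this holds from the start exists when $\alpha<e$, and it defeats basis pursuit as well. OMP can be defeated more cheaply. One starts at $z=1/\sqrt\alpha$ and arranges a sequence of wrong columns, each slightly more attractive than the correct ones, whose selection lowers $z$ to $1/\alpha$. This accounts for the gap between $e$ and $\alpha_1$. The potential in Lemma~\ref{lem:potential} shows that no other choice of magnitudes or wrong columns is cheaper.

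The lower bound borrows several tools. The Brownian description of correlations in OMP is due to \cite{FR12}, where it is applied to the wrong columns along an error-free run. We extend it to the actual run by Gaussian conditioning, as used in \cite{BM11}. Lemma~\ref{lem:ball} is a form of Gluskin's estimate \cite{Gluskin89}. The combination of a second moment bound with concentration follows \cite{Frieze90}, and the transfer from a planted model follows \cite{AC08}.

The proof of Theorem~\ref{thm:main}(a) uses the selection rule only through the progress bound (\ref{eq:progress}). All column norms are $1+o(1)$ with high probability, so that part also holds for OMP with normalized columns and for forward stepwise regression. We have proved the converse only for the rule in Figure~\ref{fig:omp}. We do not claim that $\alpha_\gamma$ is sharp for $\gamma<1$, and we do not determine the uniform threshold at a fixed positive ratio $\kb/d$.

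\appendices
\section{Technical Lemmas}

The first three lemmas prove Theorem~\ref{thm:det}. The remaining ones prove the lower bounds.

Let $M$ be a matrix with linearly independent columns indexed by a set $U\supset\supp(\xb)$. For $F\subset U$, project the columns in $F^c=U\setminus F$ onto the orthogonal complement of the columns in $F$, and let $H_F$ be their Gram matrix. When $\xb_{F^c}\ne0$, put
\[
z_F=\frac{\xb_{F^c}^\top H_F\,\xb_{F^c}}{\|\xb_{F^c}\|_2^2}.
\]
Given $a>1$, define
\[
\psi(z)=\int_z^\infty\Big(\min\Big\{\frac1u,\frac1{au^2}\Big\}-1\Big)_+du,
\qquad
\Psi_F=D(H_F)-\psi(z_F).
\]
The potential $\Psi$ never increases, and it pays for the selection of wrong columns.

\begin{lemma}\label{lem:potential}
Let $F\subset F'\subset U$ with $\xb_{U\setminus F'}\ne0$.

(i) $\Psi_{F'}\le\Psi_F\le D(M^\top M)$.

(ii) If $\xb$ vanishes on $F'\setminus F$, then $z_{F'}\le z_F$ and
\[
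\Psi_F-\Psi_{F'}\ge\Big(1-\frac{z_{F'}}{z_F}\Big)\min\Big\{1,\frac1{az_F}\Big\}.
\]

(iii) $\Psi_F\ge\max\{0,\ h(a)-(az_F-1)_+\}$.
\end{lemma}
\begin{proof}
Put $T=F'\setminus F$, $R=U\setminus F'$, $H=H_F$ and $Y=H_{TT}^{-1/2}H_{TR}$. Then $H_{F'}=H_{RR}-Y^\top Y$. Comparing traces and determinants gives
\begin{equation}\label{eq:schur}
D(H_F)=D(H_{TT})+\tr(Y^\top Y)+D(H_{F'}).
\end{equation}
Let $\bu=\xb_R/\|\xb_R\|_2$, and let $\tilde H$ be the compression of $H$ to $\Real^T\oplus\Real\bu$. The same identity for $\tilde H$ reads
\[
D(\tilde H)=D(H_{TT})+\|Y\bu\|_2^2+\phi(z_{F'}).
\]
Hence $D(H_F)-D(H_{F'})\ge D(\tilde H)-\phi(z_{F'})$.

Write $\phi=\phi_-+\phi_+$, where $\phi_-(z)=\phi(\min(z,1))$ and $\phi_+(z)=\phi(\max(z,1))$. The subspace $\Real^T\oplus\Real\bu$ contains both $\xb_{F^c}$ and $\bu$. So the smallest eigenvalue of $\tilde H$ is at most $z_F$, and the largest is at least $\bu^\top H_{RR}\bu\ge z_{F'}$. Thus $D(\tilde H)\ge\phi_-(z_F)+\phi_+(z_{F'})$. Together with (\ref{eq:schur}), this yields
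\begin{equation}\label{eq:mono}
D(H_F)-D(H_{F'})\ge\max\{0,\ \phi_-(z_F)-\phi_-(z_{F'})\}.
\end{equation}
Since $0\le-\psi'\le-\phi_-'$, the right side is at least $\psi(z_F)-\psi(z_{F'})$. This gives $\Psi_{F'}\le\Psi_F$. Also $\Psi_\emptyset\le D(M^\top M)$, which proves (i).

In case (ii), we have $z_F-z_{F'}=\|Y\bu\|_2^2\le D(H_F)-D(H_{F'})$. Therefore
\[
\Psi_F-\Psi_{F'}\ge\int_{z_{F'}}^{z_F}(1-\psi'(u))\,du
\ge(z_F-z_{F'})\min\Big\{\frac1{z_F},\frac1{az_F^2}\Big\}.
\]

For (iii), $H_F$ has an eigenvalue at most $z_F$, so $\Psi_F\ge(\phi_--\psi)(z_F)$. The function $\phi_--\psi$ is nonnegative and $a$-Lipschitz. On $(0,1/a]$ it equals
\[
\int_{1/a}^{1/\sqrt a}\Big(\frac1u-\frac1{au^2}\Big)du+\int_{1/\sqrt a}^1\Big(\frac1u-1\Big)du=h(a).
\]
\end{proof}

For the next two lemmas, assume the hypotheses of Theorem~\ref{thm:det} with $\xi=\eta^4$, where $\eta>0$ is small. The constants in $C$ and $O(\cdot)$ depend only on $\gamma,\alpha_0,\alpha,\nu,\theta$. Put $\br_F=P_F^\perp\by$ and $\be=\by-A\xb$. We suppose that
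\begin{equation}\label{eq:contra}
\|\be\|_2<\xi\,\|\br_{F^{(k_0)}}\|_2
\end{equation}
and work toward a contradiction.

Let $\Fb\subset U\subset\Fb\cup F^{(k_0)}$, and let $M$ attain $D_\xi(A_U)$. By (\ref{eq:cond}), the singular values of $M$ lie in $[1/C,C]$, and hence so do those of $A_U$. The eigenvalues of all projected Gram matrices of $M$ and $A_U$ are then bounded in the same way. Projections onto corresponding sets of columns of the two matrices differ by $O(\xi)$. For $F\subset U\cap F^{(k_0)}$, we have $\br_F=P_F^\perp(A\xb_{F^c}+\be)$ and $\|\be\|_2<\xi\|\br_F\|_2$. It follows that $\xb_{F^c}\ne0$ and
\begin{equation}\label{eq:zhat}
\hat z_F:=\frac{\|\br_F\|_2^2}{\|\xb_{F^c}\|_2^2}=(1+O(\xi))\,z_F\in[1/C,C].
\end{equation}
Moreover $\|\br_F\|_2^2=\br_F^\top(A\xb_{F^c}+\be)\le\|A^\top\br_F\|_\infty\|\xb_{F^c}\|_1+\xi\|\br_F\|_2^2$. So the gradient does not vanish, and
\begin{equation}\label{eq:N}
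\frac{\|\br_F\|_2^2}{\|A^\top\br_F\|_\infty^2}\le(1+C\xi)\frac{\gamma\kb}{\hat z_F}\le C\kb .
\end{equation}

Lemma~\ref{lem:potential} concerns $M$, whereas OMP runs on $A$. To keep the errors from accumulating, we divide the first $k_0$ selections into consecutive blocks. Suppose that block $\ell$ starts from the selected set $F_\ell$, and put $b_\ell=\|A^\top\br_{F_\ell}\|_\infty$. The block ends as soon as the current value of $\|A^\top\br\|_\infty^2$ is below $(1-\eta)b_\ell^2$, or the block has $\lceil\eta^2\kb\rceil$ elements, or iteration $k_0$ is reached. Let $T_\ell$ be the set selected during the block, and define
\[
s_\ell=|T_\ell|,\qquad m_\ell=|T_\ell\setminus\Fb|,\qquad F_\ell'=F_\ell\cup(T_\ell\setminus\Fb),
\]
\[
N_\ell=\frac{\|\br_{F_\ell}\|_2^2}{b_\ell^2},\qquad
q_\ell=1-\frac{\|\br_{F'_\ell}\|_2^2}{\|\br_{F_\ell}\|_2^2}.
\]
Thus $q_\ell$ is the relative progress obtained from the wrong columns of the block alone.

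\begin{lemma}\label{lem:blocks}
We have $\sum_\ell N_\ell\le C\kb/\eta^3$ and $\sum_\ell(m_\ell-N_\ell q_\ell)_+\le C\eta\kb$.
\end{lemma}
\begin{proof}
Fix a block. Let $H=A_{T_\ell}^\top P_{F_\ell}^\perp A_{T_\ell}$, $\delta_\ell=\|H-I\|$ and $\bg=A_{T_\ell}^\top\br_{F_\ell}$. During the block, $Q$ decreases by $\Delta=\bg^\top H^{-1}\bg$. Since $\|\bg\|_\infty\le b_\ell$, we have $\Delta\le Cs_\ell b_\ell^2$ and
\[
\Delta=\|\bg\|_2^2+O(\delta_\ell s_\ell b_\ell^2).
\]
The same computation for the wrong columns alone gives
\[
N_\ell q_\ell b_\ell^2=\|\bg_{T_\ell\setminus\Fb}\|_2^2+O(\delta_\ell s_\ell b_\ell^2).
\]
Subtracting, we get $\Delta/b_\ell^2\le N_\ell q_\ell+(s_\ell-m_\ell)+C\delta_\ell s_\ell$.

On the other hand, adding $j$ to a set $F$ decreases $Q$ by $(\ba_j^\top\br_F)^2/\|P_F^\perp\ba_j\|_2^2$. For every selection in the block, the numerator is at least $(1-\eta)b_\ell^2$ and the denominator is at most $1+\delta_\ell$. Hence
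\begin{equation}\label{eq:progress}
\Delta\ge(1-C\eta-C\delta_\ell)\,s_\ell b_\ell^2 ,
\end{equation}
and we conclude that $m_\ell-N_\ell q_\ell\le C(\eta+\delta_\ell)s_\ell$.

Now take $U=\Fb\cup F^{(k_0)}$, and let $\tilde\delta_\ell$ be the analogue of $\delta_\ell$ for $M$. Then $\delta_\ell\le\tilde\delta_\ell+C\xi$. On bounded intervals $\phi(z)\ge(z-1)^2/C$, so summing (\ref{eq:schur}) over the blocks gives $\sum\tilde\delta_\ell^2\le C\,D(M^\top M)\le C$. Also $\sum s_\ell^2\le k_0\lceil\eta^2\kb\rceil\le C\eta^2\kb^2$. The Cauchy--Schwarz inequality yields $\sum\delta_\ell s_\ell\le C\eta\kb$, which proves the second claim.

For the first claim, we show that every block except the last satisfies
\[
(1-\eta)N_{\ell+1}\ge N_\ell-Cs_\ell/\eta^2 .
\]
If the block ends because the correlation drops, the left side is at least $N_\ell-\Delta/b_\ell^2\ge N_\ell-Cs_\ell$. If it ends because of its length, the right side is nonpositive by (\ref{eq:N}). Summing over $\ell$ and using (\ref{eq:N}) for the end terms gives $\eta\sum N_\ell\le C\kb/\eta^2$.
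\end{proof}

\begin{lemma}\label{lem:det}
If $\eta$ is small enough, then (\ref{eq:contra}) is impossible. That is, $Q(\bx^{(k_0)})\le\xi^{-2}Q(\xb)$.
\end{lemma}
\begin{proof}
Put $a=\alpha_0/\gamma$ and consider the chain
\[
\emptyset=F_1\subset F_1'\subset F_2\subset F_2'\subset\cdots\subset F^{(k_0)}.
\]
Let $F_*$ be its first member with $\hat z<1/a$, or its last member if there is none. Put $U=\Fb\cup F_*$ and $m=|U\setminus\Fb|$. Apply Lemma~\ref{lem:potential} to a matrix $M$ attaining $D_\xi(A_U)$.

Consider a step from $F_\ell$ to $F'_\ell$ that occurs up to $F_*$. By (\ref{eq:zhat}), $1-z_{F'_\ell}/z_{F_\ell}=q_\ell+O(\xi)$. Since $\hat z_{F_\ell}\ge1/a$, (\ref{eq:zhat}) and (\ref{eq:N}) give
\[
\min\Big\{1,\frac1{az_{F_\ell}}\Big\}\ge\frac{1-C\xi}{a\hat z_{F_\ell}}\ge(1-C\xi)\frac{N_\ell}{\alpha_0\kb}.
\]
This step therefore lowers $\Psi$ by at least $(N_\ell q_\ell-C\xi N_\ell)/(\alpha_0\kb)$. The other steps do not raise $\Psi$. The numbers $m_\ell$ of the steps considered add up to $m$. By Lemma~\ref{lem:blocks}, $\xi=\eta^4$ and (\ref{eq:cond}),
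\[
\Psi_{F_*}+\frac{m}{\alpha_0\kb}-C\eta\le D(M^\top M)\le\theta+\frac{m}{\alpha\kb}.
\]
If $\hat z_{F_*}<1/a$, then $\Psi_{F_*}\ge h(a)-C\xi$ by Lemma~\ref{lem:potential}(iii), and so $h(a)\le\theta+C\eta$. Otherwise $F_*=F^{(k_0)}$ and $m\ge(\nu-1)\kb$. Since $\Psi_{F_*}\ge0$, we then get $(\nu-1)(1/\alpha_0-1/\alpha)\le\theta+C\eta$. For small $\eta$, both conclusions contradict (\ref{eq:param}).
\end{proof}

We turn to the lower bounds. From now on $A$ is Gaussian and $n/(2\kb L)\to\alpha\in[0,\infty)$. An event is called \emph{negligible} if, for every constant $K$, its probability is eventually below $e^{-K\kb L}$. The next lemma shows that every residual is well correlated with some column.

\begin{lemma}\label{lem:ball}
Fix $0<\eta<1$. Outside a negligible event,
\[
\|A^\top\bv\|_\infty\ge(1-\eta)\sqrt{2L/n}\;\|\bv\|_2\qquad\text{for all }\bv\in\Real^n .
\]
\end{lemma}
\begin{proof}
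For a fixed unit vector $\bv'$ and large $L$, each column satisfies $|\ba_j^\top\bv'|\ge(1-\eta/2)\sqrt{2L/n}$ with probability at least $e^{-(1-\eta/2)L}$. By Chernoff's bound, at least $\kb$ columns do so, except with probability $\exp(-\kb e^{\eta L/2}/8)$. We can therefore require this for all $\bv'$ in an $e^{-L/2}$-net of the sphere of size $e^{O(\kb L^2)}$. We can also require $\|A\|^2\le9d/n$, which fails with probability at most $e^{-d/2}$.

If $\|\bv-\bv'\|_2\le e^{-L/2}$, then $\|A^\top(\bv-\bv')\|_2^2\le9\kb/n$. So one of the $\kb$ columns has $|\ba_j^\top(\bv-\bv')|\le3/\sqrt n$, and the claim follows.
\end{proof}

Let $\xb=\one_{\Fb}$ with $|\Fb|=\kb$, and let $\by=A\xb$. As long as $\br^{(k)}=\by-A\bx^{(k)}$ is nonzero, define
\[
\bv^{(k)}=\frac{\br^{(k)}}{\|\br^{(k)}\|_2^2},\qquad
c_j^{(k)}=\ba_j^\top\bv^{(k)},\qquad
\tau_k=\frac1{n\|\br^{(k)}\|_2^2}.
\]
OMP selects the index with the largest $|c_j^{(k)}|$.

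\begin{lemma}\label{lem:bm}
Fix a set $T$ disjoint from $\Fb$. On an enlarged probability space there are independent standard Brownian motions $B_j$, $j\notin T$, independent of $(\by,A_T)$, such that the following holds. With $R_k=\Fb\setminus F^{(k)}$,
\begin{align*}
c_j^{(k)}&=B_j(\tau_k)&&\text{for }j\notin\Fb\cup T\cup F^{(k)},\\
c_j^{(k)}&=\frac1{|R_k|}+B_j(\tau_k)-\frac1{|R_k|}\sum_{i\in R_k}B_i(\tau_k)&&\text{for }j\in R_k .
\end{align*}
\end{lemma}
\begin{proof}
Let $A'$ consist of the columns outside $T$. Let $V_k$ be spanned by $\by$ and the selected columns. Let $W_k$ be spanned by $\xb$ and the coordinate vectors indexed by $F^{(k)}\setminus T$, and let $\Pi_k$ be the projection onto $W_k^\perp$.

We expose $A$ gradually. At time $k$ we know $A_T$, the action of $A'$ on $W_k$, and the action of $A'^\top$ on $V_k$. Each new observation is linear in $A'$ and is chosen using only earlier observations. So, given the past, the component of $A'$ in $V_k^\perp\otimes W_k^\perp$ keeps its original Gaussian law.

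Since $\br^{(k)}\in V_k$, the next selected index is known at time $k$. Expose its column. This determines $W_{k+1}$ and $\br^{(k+1)}$, and we stop if this residual is zero. The vectors $\bv^{(k+1)}$ and $\bv^{(k)}$ both have inner product $1$ with $\by$, and inner product $0$ with the columns in $F^{(k)}$. Their difference is therefore orthogonal to $V_k$, and its squared length is $n(\tau_{k+1}-\tau_k)$. Consequently
\[
\Pi_{k+1}A'^\top(\bv^{(k+1)}-\bv^{(k)})
\]
is conditionally $N(0,(\tau_{k+1}-\tau_k)\Pi_{k+1})$. Exposing it completes the step. In the same way, $\Pi_0A'^\top\bv^{(0)}$ is $N(0,\tau_0\Pi_0)$ given $(\by,A_T)$.

Complete each of these vectors to an isotropic Gaussian increment by adding an independent component in $W_{k+1}$ (in $W_0$ for the first). Interpolate with independent Brownian bridges, and continue with an independent Brownian motion after the last step. The length of each piece is known before the piece is drawn, and each piece is conditionally Brownian. The result is a standard Brownian motion $B$ independent of $(\by,A_T)$.

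The spaces $W_k$ increase, so $\Pi_kA'^\top\bv^{(k)}=\Pi_kB(\tau_k)$. Written in coordinates, and combined with $\sum_{i\in R_k}c_i^{(k)}=\by^\top\bv^{(k)}=1$, this is the claim.
\end{proof}

Next we show that $A$ contains submatrices with a prescribed Gram matrix. Assume that $\alpha>0$. Let $\Gamma$ be a symmetric matrix of order $p$, where $\kb\le p=O(\kb)$. Suppose that $\Gamma-I$ has rank at most two, and that the spectrum of $\Gamma$ lies in a fixed compact subset of $(0,\infty)$. Write $\Gamma_J$ for its principal submatrices, and put $\pi=e^{-nD(\Gamma)/2}$.

Choose $p$ disjoint sets of $q=\lfloor d/p\rfloor$ column indices, and let $\Omega$ be their Cartesian product. Note that $\ln q=L+O(1)$. For $\sigma\in\Omega$, define the event
\[
\cE_\sigma(\delta)=\{\|A_\sigma^\top A_\sigma-\Gamma\|\le\delta\},
\]
and abbreviate $\cE_\sigma=\cE_\sigma(L^{-1/4})$.

Under the \emph{planted law}, the rows of $A_\sigma$ are independent $N(0,\Gamma/n)$ vectors. Its likelihood ratio on the columns in positions $J$ is
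\[
\Lambda_J=\exp\Big(\frac n2\Big[\tr\big((I-\Gamma_J^{-1})(A_\sigma^\top A_\sigma)_J\big)-\ln\det\Gamma_J\Big]\Big).
\]
We write $\Lambda$ when $J$ contains all positions. The matrix $I-\Gamma_J^{-1}$ has bounded norm and rank at most two. Hence, uniformly in $J$,
\begin{equation}\label{eq:lr}
\ln\Lambda_J=\frac n2D(\Gamma_J)+O(\delta n)\qquad\text{on }\cE_\sigma(\delta).
\end{equation}

\begin{lemma}\label{lem:moment}
(i) We have $\Pr(\cE_\sigma)=\pi e^{o(n)}$. If $\sigma,\sigma'\in\Omega$ agree exactly in the positions $J$, then
\[
\Pr(\cE_\sigma\cap\cE_{\sigma'})\le\pi^2e^{nD(\Gamma_J)/2+o(n)}.
\]

(ii) Suppose that $\alpha D(\Gamma_J)\le|J|/\kb$ for all $J$. Then there is $\delta=o(1)$ such that, with high probability, $\cE_\sigma(\delta)$ holds for at least $|\Omega|\pi e^{-o(n)}$ tuples $\sigma$, and in particular for at least one.
\end{lemma}
\begin{proof}
Under the planted law, $\|A_\sigma^\top A_\sigma-\Gamma\|=O(\sqrt{p/n})=O(L^{-1/2})$ with high probability. The first claim follows from this and (\ref{eq:lr}). Given the columns in positions $J$, the probability of $\cE_\sigma$ is the planted conditional expectation of $1_{\cE_\sigma}\Lambda_J/\Lambda$. By (\ref{eq:lr}), it is at most $\pi e^{nD(\Gamma_J)/2+o(n)}$. The events $\cE_\sigma$ and $\cE_{\sigma'}$ are conditionally independent given those columns, which proves (i).

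Let $Z$ count the tuples for which $\cE_\sigma$ holds. Since $2^p=e^{o(n)}$, the hypothesis of (ii) gives
\[
\frac{\E Z^2}{(\E Z)^2}\le e^{o(n)}\sum_Jq^{-|J|}e^{nD(\Gamma_J)/2}\le e^{o(n)}.
\]
By the Paley--Zygmund inequality, the set of matrices with $Z\ge\E Z/2$ has probability $e^{-o(n)}$. The entries have variance $1/n$, so Gaussian concentration puts $A$ within Frobenius distance $o(1)$ of this set with high probability. Such a perturbation changes every submatrix by $o(1)$ in operator norm. Every tuple counted for the nearby matrix therefore satisfies $\cE_\sigma(\delta)$ for $A$, for a suitable $\delta=o(1)$.
\end{proof}

We now specify the Gram matrix that misleads OMP. Let $\alpha\ge1$, fix $0<\eta\le1/4$, and put
\[
\rho=1+4\eta,\qquad
\zeta_j=\frac1{\sqrt\alpha+\rho^2j/\kb},\qquad
w_j=\rho\sqrt{\zeta_{j-1}\zeta_j}.
\]
Let $m=O(\kb)$ be the first index with $\zeta_m\le1/(4\alpha)$, and let $\bw=(w_1,\ldots,w_m)$. The numbers $w_j$ decrease, and
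\begin{equation}\label{eq:w}
w_j\ge\rho\zeta_j,\qquad w_1^2+\cdots+w_j^2=\kb(\zeta_0-\zeta_j).
\end{equation}
Take $p=\kb+m$ and
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{pmatrix}I-(1-\zeta_0)\one\one^\top/\kb&\one\bw^\top/\kb\\ \bw\one^\top/\kb&I\end{pmatrix}.
\end{equation}
This matrix is the identity off a two-dimensional subspace, on which its trace is $1+\zeta_0$ and its determinant is $\zeta_m$. So it satisfies the assumptions above.

For $\sigma\in\Omega$, let $\Fb$ consist of its first $\kb$ entries. Let $T$ consist of its last $m$ entries, which we call \emph{decoys}. Let $\cR_{\Fb}$ be the event that OMP, applied to $\by=A\one_{\Fb}$, eventually selects more than half of $\Fb$.

\begin{lemma}\label{lem:trap}
(i) If $\alpha<1$, then $\Pr(\cR_{\Fb})\to0$ for any fixed $\Fb$ of size $\kb$.

(ii) If $\alpha\ge1$ and $\Gamma$ is given by (\ref{eq:Gamma}), then there is $c>0$ such that, for every $\delta=o(1)$, eventually
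\[
\Pr(\cE_\sigma(\delta)\cap\cR_{\Fb})\le\pi e^{-cn}.
\]
\end{lemma}
\begin{proof}
We may assume that $n>\kb/2$. In case (i), take $T=\emptyset$ and fix $0<\eta\le1/4$ with $(1+\eta)^2\alpha<1$. In both cases, let $\epsilon>0$ be small in terms of $\alpha$ and $\eta$. Constants in $O(\cdot)$ do not depend on $\epsilon$.

\emph{Step 1: exceptional events.} For a fixed set $F$ with $|F|<n$, the variable $n\|P_F^\perp\by\|_2^2$ is distributed as $|\Fb\setminus F|\,\chi^2_{n-|F|}$. There are $e^{O(\kb L^2)}$ such sets. Use the bound $\Pr(\chi_s^2\le su)\le(eu)^{s/2}$ with $u=e^{-L^3}$, together with the upper tail of $\|\by\|_2^2$. Outside a negligible event,
\begin{equation}\label{eq:window}
|\ln(\kb^2\tau_k)|\le2L^3\quad\text{whenever }k\le n-\kb/4\text{ and }|\Fb\setminus F^{(k)}|\ge\kb/2 .
\end{equation}
We also discard the negligible event of Lemma~\ref{lem:ball}, applied with $\eta/4$.

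With $B_j$ as in Lemma~\ref{lem:bm}, let $X_j$ be the supremum of $|B_j(\tau)|/\sqrt{2L\tau}$ over $|\ln(\kb^2\tau)|\le2L^3$. Cover this range by $O(L^4)$ intervals whose endpoints have ratio $1+1/L$. The reflection principle gives
\[
\Pr(X_j>u)\le O(L^4)\,e^{-(L-1)u^2}.
\]
In particular $\E e^{LX_j^2/2}=O(L^4)$, and $\Pr(X_j>1+\eta)\le e^{-(1+\eta)L}$ for large $L$. By Markov's inequality and (\ref{eq:binom}), there is $c'>0$ such that, except with probability $e^{-c'\kb L}$,
\begin{equation}\label{eq:X}
\sum_{j\in\Fb}X_j^2\le\epsilon^4\kb,\qquad
|\{j\notin\Fb\cup T:X_j>1+\eta\}|\le\epsilon^2\kb .
\end{equation}

In case (ii) we need one more property. Condition on $A_\sigma$, and suppose that $\cE_\sigma(\delta)$ holds. There are at most $e^{2\epsilon^2\kb L}$ sets $S$ of at most $\epsilon^2\kb$ other columns. The norm of a standard Gaussian $s\times s'$ matrix exceeds $\sqrt s+\sqrt{s'}+t$ with probability at most $e^{-t^2/2}$, and the analogous bound holds for the smallest singular value. Apply these bounds with $t=2\epsilon\sqrt n$ to $A_S$ and to its projection on the range of $A_\sigma$. Except with conditional probability $e^{-\epsilon^2\kb L}$,
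\begin{equation}\label{eq:cross}
\big\|[A_\sigma\ A_S]^\top[A_\sigma\ A_S]-\Gamma\oplus I\big\|=O(\epsilon)\qquad\text{for all such }S .
\end{equation}

We check that these exceptions are small enough for (ii). The ratio $\Lambda$ is a function of $(\by,A_T)$, so it is independent of the Brownian motions. By (\ref{eq:lr}), $\cE_\sigma(\delta)$ is contained in an event $\{\Lambda\ge e^{-o(n)}/\pi\}$, which has probability at most $\pi e^{o(n)}$. Also $\pi\ge e^{-O(n)}$. Hence the intersection of $\cE_\sigma(\delta)$ with the union of all the exceptions has probability at most $\pi e^{-cn}$. It remains to exclude $\cR_{\Fb}$ outside the exceptions.

Put
\[
b_k=\max_j|c_j^{(k)}|,\qquad\lambda_k=\sqrt{2L\tau_k}.
\]
The sequence $\lambda_k$ increases, and Lemma~\ref{lem:ball} gives $b_k\ge(1-\eta/4)\lambda_k$. Call $k$ \emph{early} if $\kb\lambda_k\le1+\eta$. In case (i), $(\kb\lambda_0)^2$ is distributed as $2\kb L/\chi_n^2$, so with high probability no $k$ is early.

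\emph{Step 2: the decoys dominate at early times.} In case (ii), let $k$ be early. Suppose that $F=F^{(k)}$ has at most $\epsilon^2\kb$ elements in $\Fb$ and at most $\epsilon^2\kb$ elements outside $\Fb\cup T$. We claim that
\begin{equation}\label{eq:decoy}
\kb\,b_k\ge1+3\eta .
\end{equation}
Regard $\bw$ as a vector supported on $T$, and put $\bu=\xb-\bw_F$. The vector $\Gamma\bu$ equals $\bw_{T\setminus F}$ on $T$, and it has bounded entries on $\Fb$. By (\ref{eq:cross}), $\|A_F^\top A\bu\|_2=O(\epsilon\sqrt{\kb})$, and $A_F$ is well conditioned. So $\br^{(k)}=P_F^\perp A\bu$ is within $O(\epsilon\sqrt{\kb})$ of $A\bu$. Since $\bu^\top\Gamma\bu=\kb\zeta_0-\|\bw_F\|_2^2$, we obtain
\[
\|A_T^\top\br^{(k)}-\bw_{T\setminus F}\|_2=O(\epsilon\sqrt{\kb}),\qquad
z:=\frac{\|\br^{(k)}\|_2^2}{\kb}=\zeta_0-\frac{\|\bw_F\|_2^2}{\kb}+O(\epsilon).
\]
Because $k$ is early, $z\ge1/(2\alpha)$. At least $\lceil\epsilon\kb\rceil$ decoys are therefore unselected, since otherwise (\ref{eq:w}) would give $z\le\zeta_m+O(\epsilon)$. Choose $i$ such that exactly $\lceil\epsilon\kb\rceil$ of the first $i$ decoys are unselected. By (\ref{eq:w}), $z\le\zeta_i+O(\epsilon)$. By averaging, one of these unselected decoys has correlation at least $\rho\zeta_i-O(\sqrt\epsilon)$ with $\br^{(k)}$. Dividing by $z$ gives $\kb b_k\ge\rho-O(\sqrt\epsilon)$, which proves (\ref{eq:decoy}).

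\emph{Step 3: induction.} We show that the index $j$ selected from $F^{(k)}$, for $k\le n-\kb/4$, has two properties. If $j\in\Fb$, then $X_j>\epsilon$. If $k$ is early and $j\notin\Fb\cup T$, then $X_j>1+\eta$.

Assume this for all earlier selections. By (\ref{eq:X}), at most $\epsilon^2\kb$ elements of $\Fb$ have been selected, so (\ref{eq:window}) applies. If $k$ is early, then so were all earlier times, and Step 2 applies. It gives $b_k>(1+\eta)\lambda_k$, and the second property follows from Lemma~\ref{lem:bm}.

Whether or not $k$ is early, we now have $\kb b_k\ge1+\eta/2$ and $b_k\ge\lambda_k/2$. By (\ref{eq:X}), the average of $X_i$ over $R_k$ is at most $2\epsilon^2$. So any $j\in R_k$ with $X_j\le\epsilon$ satisfies
\[
|c_j^{(k)}|\le\frac1{(1-\epsilon^2)\kb}+3\epsilon\lambda_k
\le\Big(\frac1{(1-\epsilon^2)(1+\eta/2)}+6\epsilon\Big)b_k<b_k .
\]
Such an index is not selected, which proves the first property.

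These iterations thus select at most $\epsilon^2\kb$ elements of $\Fb$. At most $\kb/4$ iterations remain, so $\cR_{\Fb}$ does not occur.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\alpha\ge1$.

(i) For a fixed $\Fb$ of size $\kb$, $\Pr(\cR_{\Fb}^c)\ge e^{-(\alpha h(\alpha)+o(1))\kb L}$.

(ii) If $\alpha h(\alpha)<1$, then with high probability $\cR_{\Fb}^c$ holds for some $\Fb$ of size $\kb$.
\end{lemma}
\begin{proof}
Take $\Gamma$ from (\ref{eq:Gamma}). Let $J$ contain $f\kb$ signal positions and $j$ decoy positions, and put $g=\|\bw_J\|_2^2/\kb$. By (\ref{eq:w}), $g\le\zeta_0-\zeta_j$. Computing the trace and determinant gives
\[
D(\Gamma_J)=-f(1-\zeta_0)-\ln\big(1-f(1-\zeta_0+g)\big).
\]
This is convex in $f$ and vanishes at $f=0$, so it is at most $f(\zeta_0-1-\ln\zeta_j)$. Put $v=1/\zeta_j$. Then $j/\kb=v-\sqrt\alpha+O(\eta)$, with a constant depending only on $\alpha$. Since $\alpha\ln v-v\le\alpha\ln\alpha-\alpha$,
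\[
\alpha(\zeta_0-1-\ln\zeta_j)-\frac j{\kb}
=2\sqrt\alpha-\alpha+\alpha\ln v-v+O(\eta)\le\beta:=\alpha h(\alpha)+C\eta .
\]
We have shown that
\begin{equation}\label{eq:budget}
\alpha D(\Gamma_J)\le f\,(\beta+j/\kb).
\end{equation}

For (i), by symmetry we may fix the first $\kb$ entries of $\sigma$ and take them as $\Fb$. Let $Z$ count the choices of decoys for which $\cE_\sigma$ holds. Lemma~\ref{lem:moment}(i) and Lemma~\ref{lem:trap}(ii) give
\[
\E[Z;\cR_{\Fb}^c]\ge q^m\pi e^{-o(n)}.
\]
Lemma~\ref{lem:moment}(i) and (\ref{eq:budget}) with $f=1$ give $\E Z^2\le(q^m\pi)^2e^{\beta\kb L+o(n)}$. By the Cauchy--Schwarz inequality, $\Pr(\cR_{\Fb}^c)\ge e^{-\beta\kb L-o(n)}$. Now let $\eta\to0$.

For (ii), choose $\eta$ so that $\beta<1$. Then (\ref{eq:budget}) implies the hypothesis of Lemma~\ref{lem:moment}(ii). With high probability, at least $|\Omega|\pi e^{-o(n)}$ tuples satisfy $\cE_\sigma(\delta)$. By Lemma~\ref{lem:trap}(ii) and Markov's inequality, with high probability at most $|\Omega|\pi e^{-cn/2}$ of them also satisfy $\cR_{\Fb}$. Any of the remaining tuples supplies the required support.
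\end{proof}

\end{document}
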